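\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\maruM}{\mathring{\mathcal M}}
\DeclareMathOperator{\diam}{diam}

\title{Martingale dimensions for fractals via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hino's theorem that the diffusion defined by a regular harmonic structure on a post-critically finite self-similar set has AF-martingale dimension one.
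It rests on the chain rule and on the fact that, after a bounded shear, any $d$ points in the plane lie on the graph of a function of slope at most two.
\end{abstract}

\section{Introduction}
The AF-martingale dimension of a symmetric diffusion, a notion going back to Motoo and Watanabe~\cite{MW}, counts the martingale additive functionals $M^1,M^2,\ldots$ that are needed to write every martingale additive functional of finite energy as
\[
M_t=\sum_i\int_0^t f_i(X_s)\,dM^i_s.
\]
For Euclidean Brownian motion this number is the dimension of the space.
Kusuoka~\cite{Ku1} found that it equals one on Sierpinski gaskets of all dimensions, and conjectured the same for nested fractals.
Hino~\cite[Theorem~4.4]{Hi08} proved this for post-critically finite self-similar sets $K$ with a regular harmonic structure, under the following condition, which nested fractals satisfy:
\begin{itemize}
\item[$(*)$] every boundary point is fixed by one of the defining maps, and its removal does not disconnect $K$.
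\end{itemize}
The difficulty is to show that matrices of densities of energy measures have rank at most one.
In \cite{Hi08} this is derived from the asymptotics of powers of the harmonic extension matrices, a recurrence argument on the shift space, and repeated extraction of subsequences.

Hino~\cite{Hi13} later removed $(*)$.
That proof uses a blow-up to construct a harmonic map whose matrix of energy densities is the identity, establishes regularity of its Euclidean image measure, and concludes from the positive capacity of points.
The method has been developed for spaces without self-similarity by Hino~\cite{Hi25} and by Chen and Murugan~\cite{CM}.
Another route to upper bounds is the energy image density theorem of Eriksson-Bique and Murugan~\cite{EM}, which depends on the structure theorem of De~Philippis and Rindler~\cite{DR}.
These later works also cover infinitely ramified spaces, which we do not treat.

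Here we prove the theorem of \cite{Hi08} in full, and without $(*)$, by one explicit inequality on a single cell.
Let $u$ and $v$ be harmonic on the cell, and let $Z$ be their $2\times2$ matrix of energy densities.
The boundary of the cell has boundedly many points, so $v=\ph(u+tv)$ there for some number $t$ and some function $\ph$, with uniform bounds on $t$ and $\ph'$.
Testing the harmonicity of $u$ and $v$ against $v-\ph(u+tv)$ shows that $Z$ cannot be close in mean, on the cell, to a constant invertible matrix.
Since $Z$ is an $L^1$-limit of cellwise constant functions, it is singular almost everywhere.
The argument needs no limiting harmonic map, image measure, capacity estimate or information on the harmonic extension matrices.

Testing harmonicity against a function of the harmonic coordinates, by means of the chain rule, is an idea from \cite[Section~3]{Hi13}.
Lipschitz graphs through finite planar sets are also a familiar tool; see Alberti, Cs\"ornyei and Preiss~\cite{ACP}.
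Our contribution is to choose the test function by interpolation on the boundary of a cell, which yields Lemma~\ref{lem:cell}.
The passage from rank one to the representation of martingales is due to Kusuoka and Hino~\cite{Ku1,Ku2,Hi08,Hi10}, and we include a direct version of it.
The results that we quote without proof are the construction of the Dirichlet form in \cite{Ki} and general facts on Dirichlet forms in \cite{FOT}; they are stated where they are introduced.

Section~2 fixes the setting, and Section~3 contains the rank estimate.
The main theorem is stated and proved in Section~4.
Section~5 records two further consequences of the argument.

\section{Framework}
The setting is that of \cite[Section~2]{Hi08} with $(*)$ omitted; its basic theory is found in \cite[Chapters~1--3]{Ki}.
Let $K$ be a compact connected metrizable space with a fixed compatible metric, and let $S=\{1,\ldots,N\}$, $N\ge2$.
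We are given continuous injections $\psi_i\colon K\to K$, $i\in S$, and a continuous surjection $\pi\colon S^\N\to K$ with $\psi_i(\pi(\om))=\pi(i\om)$.
For a word $w=w_1\cdots w_n\in W_n:=S^n$, write $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$, $K_w=\psi_w(K)$ and $\psi_w^*f=f\circ\psi_w$.
With $\sigma$ denoting the left shift on $S^\N$, we assume that the post-critical set
\[
\cP=\bigcup_{m\ge1}\sigma^m\Bigl(\pi^{-1}\Bigl(\bigcup_{i\ne j}(K_i\cap K_j)\Bigr)\Bigr)
\]
is finite.
Put $V_0=\pi(\cP)$, $d=\#V_0$ and $V_n=\bigcup_{w\in W_n}\psi_w(V_0)$.
The cells $K_w$, $w\in W_n$, cover $K$ and satisfy
\begin{equation}\label{eq:cells}
K_w\cap K_{w'}\subset V_n\quad(w,w'\in W_n,\ w\ne w'),
\qquad
\lim_{n\to\infty}\max_{w\in W_n}\diam K_w=0.
\end{equation}
The first property follows from the definition of $\cP$ and the injectivity of the $\psi_i$, and the second from the uniform continuity of $\pi$.

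Fix a regular harmonic structure $(D,r)$.
Thus $\cE^{(0)}(f,g)=(-Df,g)$ is the energy of a connected resistor network on $V_0$, the weights $r_i$, $i\in S$, lie in $(0,1)$, and the forms
\[
\cE^{(n)}(f,g)=\sum_{w\in W_n}r_w^{-1}\cE^{(0)}(\psi_w^*f|_{V_0},\psi_w^*g|_{V_0}),
\qquad r_w=r_{w_1}\cdots r_{w_n},
\]
satisfy $\cE^{(0)}(f,f)=\min\{\cE^{(1)}(g,g)\mid g\colon V_1\to\R,\ g|_{V_0}=f\}$.
Let $\cF$ consist of the $f\in C(K)$ for which the increasing sequence $\cE^{(n)}(f,f)$ is bounded, and put $\cE=\lim_n\cE^{(n)}$ on $\cF$.
For a Borel probability measure $\mu$ with full support, $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2(K,\mu)$.
We abbreviate $\cE(f,f)$ to $\cE(f)$ and give $\cF$ the norm $(\cE(f)+\int f^2\,d\mu)^{1/2}$, for which it is a separable Hilbert space.
It is a dense subalgebra of $C(K)$, it contains the constants, which have zero energy, and it is stable under each $\psi_w^*$, with
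\begin{equation}\label{eq:ss}
\cE(f,g)=\sum_{w\in W_n}r_w^{-1}\cE(\psi_w^*f,\psi_w^*g),\qquad f,g\in\cF.
\end{equation}

A function $h\in\cF$ is harmonic if $\cE(h,g)=0$ for all $g\in\cF$ that vanish on $V_0$.
Let $\cH_n$ be the space of $h\in\cF$ such that $\psi_w^*h$ is harmonic for all $w\in W_n$.
These spaces increase with $n$, and their union $\cH_*$, the space of piecewise harmonic functions, is dense in $\cF$.
Indeed, the element $f_n\in\cH_n$ that agrees with $f\in\cF$ on $V_n$ satisfies $\cE(f-f_n)=\cE(f)-\cE^{(n)}(f,f)\to0$, and it tends to $f$ uniformly by the maximum principle \cite[Section~3.2]{Ki}.

The energy measure $\mu_{\la f\ra}$ of $f\in\cF$ is the finite Borel measure determined by
\begin{equation}\label{eq:em}
\int_K g\,d\mu_{\la f\ra}=2\cE(f,fg)-\cE(f^2,g),\qquad g\in\cF.
\end{equation}
Polarization gives signed measures $\mu_{\la f,g\ra}$ of total mass $2\cE(f,g)$.
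They are symmetric and bilinear in $(f,g)$, and $\mu_{\la f,g\ra}(B)^2\le\mu_{\la f\ra}(B)\mu_{\la g\ra}(B)$ for Borel sets $B$.
The chain rule \cite[Theorem~3.2.2]{FOT} states that, for $f,g\in\cF$ and $\ph\in C^1(\R)$,
\begin{equation}\label{eq:chain}
\ph(f)\in\cF\quad\text{and}\quad d\mu_{\la\ph(f),g\ra}=\ph'(f)\,d\mu_{\la f,g\ra}.
\end{equation}

The next lemma is well known. The proof of (1) follows the method of \cite[Chapter~I]{BH}.
\begin{lem}\label{lem:basic}
\textup{(1)} Energy measures have no atoms.

\textup{(2)} If $h\in\cH_n$, $w\in W_n$, and $g\in\cF$ vanishes on $\psi_w(V_0)$, then $\mu_{\la h,g\ra}(K_w)=0$.
\end{lem}
\begin{proof}
(1) For $f\in\cF$ and $a\in\R$, put $f_k=k^{-1}\arctan(k(f-a))$ and $q_k=(1+k^2(f-a)^2)^{-1}$.
Then $f_k\to0$ uniformly and $q_k\downarrow\bone_{\{f=a\}}$.
By \eqref{eq:chain}, $2\cE(f_k-f_l)=\int(q_k-q_l)^2\,d\mu_{\la f\ra}\to0$ as $k,l\to\infty$.
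Hence $f_k\to0$ in $\cF$, and $\mu_{\la f\ra}(\{f=a\})\le\int q_k^2\,d\mu_{\la f\ra}=2\cE(f_k)\to0$.

(2) Inserting \eqref{eq:ss} into \eqref{eq:em} gives
$\mu_{\la f\ra}=\sum_{w'\in W_n}r_{w'}^{-1}\,\mu_{\la\psi_{w'}^*f\ra}\circ\psi_{w'}^{-1}$ for $f\in\cF$.
By (1) and \eqref{eq:cells}, the terms with $w'\ne w$ give no mass to $K_w$.
Polarizing, we get $\mu_{\la h,g\ra}(K_w)=2r_w^{-1}\cE(\psi_w^*h,\psi_w^*g)$, which is zero because $\psi_w^*h$ is harmonic.
\end{proof}

\section{Properties of energy measures on cells}
We begin with the interpolation lemma.
\begin{lem}\label{lem:graph}
Let $u$ and $v$ be real functions on a set $V$ of $d\ge1$ points.
There exist $t\in[0,d^2]$ and $\ph\in C^1(\R)$ such that $|\ph'|\le2$ and $v=\ph(u+tv)$ on $V$.
\end{lem}
\begin{proof}
For $p,q\in V$, consider the inequality
\[
|v(p)-v(q)|\le|u(p)-u(q)+t(v(p)-v(q))|.
\]
The set of $t\in\R$ for which it fails is empty if $v(p)=v(q)$, and is an interval of length $2$ otherwise.
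Since $2\binom d2<d^2$, some $t\in[0,d^2]$ satisfies it for all pairs.
For this $t$, the rule $\ph(u(p)+tv(p))=v(p)$ defines a $1$-Lipschitz function on a finite subset of $\R$.
Between consecutive points $x<x'$ of this subset, set
\[
\ph(x+\theta(x'-x))=\ph(x)+(3\theta^2-2\theta^3)(\ph(x')-\ph(x)),\qquad0\le\theta\le1,
\]
and continue $\ph$ by constants on the two remaining half-lines.
Then $\ph\in C^1(\R)$ and $|\ph'|\le3/2$.
\end{proof}

For the rest of this section, fix $u,v\in\cH_*$ and a finite Borel measure $\nu$ without atoms such that $\mu_{\la u\ra}\ll\nu$ and $\mu_{\la v\ra}\ll\nu$.
Define a $\nu$-integrable matrix-valued function by
\[
Z=\begin{pmatrix}
d\mu_{\la u\ra}/d\nu & d\mu_{\la u,v\ra}/d\nu\\
d\mu_{\la u,v\ra}/d\nu & d\mu_{\la v\ra}/d\nu
\end{pmatrix}.
\]
For a real $2\times2$ matrix $A$, let $\|A\|=\max_{|y|=1}|Ay|$ and $s(A)=\min_{|y|=1}|Ay|$, where $|\cdot|$ is the Euclidean norm.

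\begin{lem}\label{lem:cell}
Suppose that $u,v\in\cH_n$ and $w\in W_n$. For every real $2\times2$ matrix $A$,
\begin{equation}\label{eq:cell}
\int_{K_w}s(Z)\,d\nu\le C\int_{K_w}\|Z-A\|\,d\nu,\qquad\text{where }C=3d^4+4.
\end{equation}
\end{lem}
\begin{proof}
Take $t$ and $\ph$ from Lemma~\ref{lem:graph} with $V=\psi_w(V_0)$.
The function $g=v-\ph(u+tv)\in\cF$ vanishes on $\psi_w(V_0)$, so $\mu_{\la u,g\ra}(K_w)=\mu_{\la v,g\ra}(K_w)=0$ by Lemma~\ref{lem:basic}(2).
By the chain rule, these two equations read
\begin{equation}\label{eq:null}
\int_{K_w}Z\xi\,d\nu=0,\qquad\text{where }
\xi=\begin{pmatrix}0\\1\end{pmatrix}-\ph'(u+tv)\begin{pmatrix}1\\t\end{pmatrix}.
\end{equation}
The constant vector $\eta=(-t,1)$ satisfies $\xi\cdot\eta=1$ and $|\xi|\le1+2|\eta|\le3|\eta|$ everywhere.
Put $b=\int_{K_w}\xi\,d\nu$. Then $\nu(K_w)=b\cdot\eta\le|b|\,|\eta|$, and \eqref{eq:null} gives
\[
s(A)\,\nu(K_w)\le|\eta|\,|Ab|
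=|\eta|\,\biggl|\int_{K_w}(A-Z)\xi\,d\nu\biggr|
\le3|\eta|^2\int_{K_w}\|Z-A\|\,d\nu.
\]
Since $|\eta|^2\le1+d^4$ and $s(Z)\le s(A)+\|Z-A\|$, we obtain \eqref{eq:cell}.
\end{proof}

Summing over cells yields the key proposition.
\begin{prop}\label{prop:key}
We have $\det Z=0$ $\nu$-a.e.
\end{prop}
\begin{proof}
Given $\varepsilon>0$, choose a continuous matrix-valued function $Y$ on $K$ with $\int_K\|Z-Y\|\,d\nu\le\varepsilon$.
By \eqref{eq:cells}, we can take $n$ so large that $u,v\in\cH_n$ and that, on each $K_w$ with $w\in W_n$, the function $Y$ is within $\varepsilon$ of a constant matrix $A_w$.
These cells overlap in a finite set, which is $\nu$-null.
Hence Lemma~\ref{lem:cell} gives
\[
\int_Ks(Z)\,d\nu\le C\sum_{w\in W_n}\int_{K_w}\|Z-A_w\|\,d\nu\le C(1+\nu(K))\,\varepsilon.
\]
As $\varepsilon$ is arbitrary, $s(Z)=0$ $\nu$-a.e.
\end{proof}

\section{AF-martingale dimension}
Let $(\{X_t\},\{P_x\}_{x\in K})$ be the diffusion associated with $(\cE,\cF)$.
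The inclusion $\cF\subset C(K)$ is continuous by the closed graph theorem.
Thus points have positive capacity, and the exceptional sets allowed in \cite{FOT} are empty.
A martingale additive functional is an additive functional $M$ with $E_x[M_t^2]<\infty$ and $E_x[M_t]=0$ for all $t>0$ and $x\in K$.
Let $\maruM$ be the space of those whose energy
\[
e(M)=\lim_{t\downarrow0}\frac1{2t}\int_KE_x[M_t^2]\,\mu(dx)
\]
is finite.
We write $\mu_{\la M\ra}$ for the Revuz measure of the quadratic variation of $M$, and define $e(M,L)$ and $\mu_{\la M,L\ra}$ by polarization.
We use the following facts from the general theory \cite[Theorems~5.2.1--5.2.3 and~5.6.1, Lemmas~5.6.2 and~5.6.3]{FOT}.
\begin{itemize}
\item[(M1)] $(\maruM,e)$ is a Hilbert space.
The finite signed measure $\mu_{\la M,L\ra}$ is symmetric and bilinear in $(M,L)$, and $\mu_{\la M,L\ra}(K)=2e(M,L)$.
Consequently, $|\mu_{\la M,L\ra}(B)|\le2e(M)^{1/2}e(L)^{1/2}$ for Borel sets $B$.
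\item[(M2)] For $u\in\cF$, the martingale part $M^{[u]}\in\maruM$ in the Fukushima decomposition of $u(X_t)-u(X_0)$ depends linearly on $u$, and $\mu_{\la M^{[u]},M^{[v]}\ra}=\mu_{\la u,v\ra}$.
In particular, $e(M^{[u]})=\cE(u)$.
\item[(M3)] For $M\in\maruM$ and $f\in L^2(K,\mu_{\la M\ra})$, the stochastic integral $f\bullet M\in\maruM$ is characterized by $d\mu_{\la f\bullet M,L\ra}=f\,d\mu_{\la M,L\ra}$ for all $L\in\maruM$.
\item[(M4)] The elements $f\bullet M^{[u]}$ with $f\in C(K)$ and $u\in\cF$ span a dense subspace of $\maruM$.
\end{itemize}

Let $\{e_i\}_{i\in\N}\subset\cH_*$ be any sequence with $2\cE(e_i)=1$ whose span is dense in $\cF$, and let $a_i>0$ be any numbers with $\sum_ia_i=1$. Put
\[
\nu=\sum_{i=1}^\infty a_i\,\mu_{\la e_i\ra}.
\]
This probability measure is the one called $\nu$ in \cite[Section~4]{Hi08}.
We can now prove \cite[Theorem~4.4]{Hi08}, with no use of $(*)$.

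\begin{thm}\label{thm:main}
There is an element $M^1\in\maruM$ with $\mu_{\la M^1\ra}=\nu$ and
\[
\maruM=\{f\bullet M^1\mid f\in L^2(K,\nu)\}.
\]
In particular, the AF-martingale dimension is one.
\end{thm}
\begin{proof}
Take real Borel versions $z^{i,j}$ of $d\mu_{\la e_i,e_j\ra}/d\nu$ with $z^{i,i}\ge0$.
By Lemma~\ref{lem:basic}(1), $\nu$ has no atoms, so Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:rank}
(z^{i,j})^2=z^{i,i}z^{j,j}\quad\nu\text{-a.e.},\qquad i,j\in\N.
\end{equation}
Let $B_i$ be the set of points at which $i$ is the first index with $z^{i,i}>0$.
Since $\sum_ia_iz^{i,i}=1$ $\nu$-a.e., these disjoint sets cover $K$ up to a $\nu$-null set.
Put $g_i=(z^{i,i})^{-1/2}$ on $B_i$ and $g_i=0$ elsewhere.
Then $\int g_i^2\,d\mu_{\la e_i\ra}=\nu(B_i)$, so $L^i=g_i\bullet M^{[e_i]}$ is defined, and
\[
d\mu_{\la L^i,L^j\ra}=g_ig_jz^{i,j}\,d\nu=\delta_{ij}\bone_{B_i}\,d\nu.
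\]
By (M1), the orthogonal series $M^1=\sum_iL^i$ converges in $\maruM$, and $\mu_{\la M^1\ra}=\nu$.

Next, put $\rho_j=\sum_ig_iz^{i,j}$; at each point at most one term is nonzero.
By \eqref{eq:rank}, $\rho_j^2=z^{j,j}$ $\nu$-a.e., so $\rho_j\in L^2(K,\nu)$.
Summing $d\mu_{\la L^i,M^{[e_j]}\ra}=g_iz^{i,j}\,d\nu$ over $i$ gives $d\mu_{\la M^1,M^{[e_j]}\ra}=\rho_j\,d\nu$.
It follows that
\[
2e(M^{[e_j]}-\rho_j\bullet M^1)=\int_K(z^{j,j}-2\rho_j^2+\rho_j^2)\,d\nu=0,
\]
that is, $M^{[e_j]}=\rho_j\bullet M^1$ for every $j$.

Finally, the subspace $\cR=\{f\bullet M^1\mid f\in L^2(K,\nu)\}$ is closed, because $2e(f\bullet M^1)=\int f^2\,d\nu$.
Let $L\in\maruM$ be orthogonal to $\cR$.
Then $\mu_{\la M^1,L\ra}(B)=2e(\bone_B\bullet M^1,L)=0$ for every Borel set $B$, and hence $d\mu_{\la M^{[e_j]},L\ra}=\rho_j\,d\mu_{\la M^1,L\ra}=0$ for every $j$.
Since the $e_j$ span a dense subspace of $\cF$, (M1) and (M2) give $\mu_{\la M^{[u]},L\ra}=0$ for all $u\in\cF$.
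By (M3) and (M4), $L=0$. Therefore $\cR=\maruM$.
\end{proof}

\section{Concluding remarks}
The rank-one property for arbitrary elements of $\cF$, obtained in \cite[Section~5]{Hi08} by a separate approximation, can be read off from Theorem~\ref{thm:main}.
Writing $M^{[f]}=\rho_f\bullet M^1$ for $f\in\cF$, we see from (M2) and (M3) that
\[
d\mu_{\la f,g\ra}=\rho_f\rho_g\,d\nu,\qquad f,g\in\cF.
\]

Our second remark is that the constant in Lemma~\ref{lem:cell} depends only on the number of boundary points of the cell.
Different cells are never compared, so self-similarity can be replaced by the following hypotheses.

\begin{prop}
Let $K$ be a compact metric space, $\mu$ a Borel probability measure with full support, and $(\cE,\cF)$ a nonzero strongly local regular Dirichlet form on $L^2(K,\mu)$ with $1\in\cF\subset C(K)$.
Let $\cQ_n$, $n\in\N$, be finite closed covers of $K$ with $\max_{Q\in\cQ_n}\diam Q\to0$, such that distinct members of $\cQ_n$ have finite intersection.
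Suppose that each $Q\in\cQ_n$ is assigned a nonempty set $V_Q\subset Q$ of at most $d$ points, where $d$ is independent of $n$ and $Q$.
Let $\cH_*$ be the space of $h\in\cF$ such that, for all sufficiently large $n$,
\[
\mu_{\la h,g\ra}(Q)=0\quad\text{whenever }Q\in\cQ_n,\ g\in\cF\text{ and }g|_{V_Q}=0.
\]
If $\cH_*$ is dense in $\cF$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
The hypotheses take the place of \eqref{eq:cells} and Lemma~\ref{lem:basic}(2).
The chain rule, Lemma~\ref{lem:basic}(1) and (M1)--(M4) do not involve self-similarity.
Thus the proofs in Sections~3 and~4 apply with $Q$ and $V_Q$ in place of $K_w$ and $\psi_w(V_0)$.
\end{proof}

\end{document}
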